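\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\G}[1]{\Gamma^{(g)}_{#1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Homogeneous permutation structures of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n$, we classify the homogeneous structures in a language of $n$ linear orders, up to isomorphism, by finite data describing a packing of the $n$-cube. This extends Braunfeld's catalog for $n=3$, and refines the theorem of Braunfeld and Simon, which does not keep track of $n$. For $n=4$ we list the structures explicitly: there are 485 up to interdefinability. We also answer a question of Braunfeld in the negative, find the growth rate of the catalog, and show that the number of orders needed for a structure with $t$ 2-types lies between $\log_2 t$ and $O(\log t\log\log t)$.
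\end{abstract}

\section{Introduction}

An \emph{$n$-dimensional permutation structure} is a set carrying $n$ linear orders. Cameron \cite{Cameron} listed the homogeneous ones for $n=2$, and asked for the list for every $n$. Braunfeld \cite{3dim} settled the case $n=3$, where there are 16 structures up to interdefinability. He also proposed a description of all examples, based on the following notion from \cite{3dim,RamExp}.

\begin{definition}
Let $E\subseteq F$ be equivalence relations on a set. A \emph{subquotient order from $E$ to $F$} consists of a linear ordering of the $E$-classes inside each $F$-class. We regard it as a partial order on points.
\end{definition}

Braunfeld and Simon \cite{BS} proved this description correct, building on Simon's solution of the primitive case \cite{Simon}. Their theorem treats all dimensions together, and the passage to subquotient orders forgets how many linear orders there were. They accordingly leave open both the catalog for a fixed $n$ and the number of orders that a given structure requires. These are the problems we address, taking their theorem as our starting point.

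An \emph{ideal} of a poset $P$ is a downward closed subset, possibly empty. It is \emph{proper} if it is not $P$. We write $\dn p=\{q:q\le p\}$.

\begin{definition}
A \emph{scheme} $\Sigma=(P,S)$ consists of a non-empty finite poset $P$ and a finite set $S$ of \emph{letters}. Each letter $s$ comes with an element $b(s)\in P$ and an ideal $T(s)\subsetneq\dn b(s)$, and the map $b\colon S\to P$ is onto. The letters \emph{active} at an ideal $A$ are those in
\[S_A=\{s\in S: T(s)\subseteq A,\ b(s)\notin A\}.\]
\end{definition}

A scheme determines a homogeneous structure $\Gamma_\Sigma$, with an equivalence relation for each ideal and a generic subquotient order for each letter (see \S2). Its definable linear orders will turn out to be described by words.

\begin{definition}
A \emph{word} over $\Sigma$ is a sequence $w=s_1^{\delta_1}\cdots s_r^{\delta_r}$ of letters with signs $\delta_j=\pm1$ such that, on setting $I_0=\emptyset$ and $I_j=I_{j-1}\cup\dn b(s_j)$, each $s_j$ is active at $I_{j-1}$ and $I_r=P$. At a proper ideal $A$, the word \emph{reads} the first of its signed letters $s_j^{\delta_j}$ with $b(s_j)\notin A$. This letter is active at $A$.

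Given words $w_1,\dots,w_n$, where $w_i$ reads $u_i^{\gamma_i}$ at $A$, put
\[Q_A=\bigl\{(\gamma_1\varepsilon(u_1),\dots,\gamma_n\varepsilon(u_n)) : \varepsilon\in\{\pm1\}^{S_A}\bigr\}\subseteq\{\pm1\}^n.\]
We call $(\Sigma;w_1,\dots,w_n)$ an \emph{$n$-presentation} of $\Sigma$ if the following hold.
\begin{enumerate}
\item[(P1)] At each proper ideal, every active letter is read by some $w_i$.
\item[(P2)] The sets $Q_A$ are pairwise disjoint.
\end{enumerate}
Two $n$-presentations are \emph{equivalent} if they differ by an isomorphism of schemes and by changing, for some of the letters, the sign of every occurrence.
\end{definition}

\begin{theorem}[The Catalog]\label{thm:catalog}
For every $n\geq 1$, the isomorphism types of countably infinite homogeneous $n$-dimensional permutation structures are in bijection with the equivalence classes of $n$-presentations. The structure attached to $(\Sigma;w_1,\dots,w_n)$ consists of the lexicographic orders $<_{w_1},\dots,<_{w_n}$ on $\Gamma_\Sigma$ defined in \S3. Two such structures are interdefinable iff their schemes are isomorphic.
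\end{theorem}

For example, let $P$ be an antichain $\{p,q\}$ with one letter for each element, and write $\bar s$ for $s^{-1}$. Then $\Gamma_\Sigma$ is the full product $\Q^2$, and the words $pq,\ p\bar q,\ qp,\ q\bar p$ form a 4-presentation. If $P$ is a single point with $i$ letters, then $\Gamma_\Sigma$ is the generic $i$-dimensional permutation structure $\G i$.

Conditions (P1) and (P2) are concrete enough to let us work out the first open case by hand. As in \cite{3dim}, the \emph{composition} $\Gamma_1[\Gamma_2]$ has an equivalence relation whose quotient is $\Gamma_1$ and whose classes are copies of $\Gamma_2$. By a \emph{2-type} we always mean the type of a pair of distinct points.

\begin{theorem}[The 4-Dimensional Catalog]\label{thm:four}
Up to interdefinability, there are exactly 485 countably infinite homogeneous 4-dimensional permutation structures.
\begin{enumerate}
\item There are 44 that are not compositions. They are given by the 36 unstarred entries of Table \ref{tab:linear} and the 8 rows of Table \ref{tab:nonlinear}.
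\item The others are all the repeated compositions of these that have at most 16 2-types, except for $\G3[\Q^2]$ and $\Q^2[\G3]$.
\end{enumerate}
\end{theorem}

The \emph{dimension} $\dim\Gamma$ is the least $n$ such that $\Gamma$ is interdefinable with a homogeneous $n$-dimensional permutation structure. The last question of \cite{3dim} asks whether having at most $2^k$ 2-types implies $\dim\Gamma\le k$, provided the definable equivalence relations form a chain. This holds for $k\le3$ by \cite{Cameron,3dim}, and it fails from then on.

\begin{corollary}\label{cor:counter}
For every $k\ge4$, there is a homogeneous finite-dimensional permutation structure with at most $2^k$ 2-types, whose definable equivalence relations form a chain, and whose dimension exceeds $k$.
\end{corollary}

We also obtain the size of the catalog for large $n$.

\begin{corollary}\label{cor:count}
The number of homogeneous $n$-dimensional permutation structures is $2^{\Theta(2^n)}$ up to interdefinability, and $2^{n2^{n-1}+O(2^n)}$ up to isomorphism.
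\end{corollary}

The problem of finding $\dim\Gamma$ is posed in \cite{3dim} and again in \cite{BS}. It comes with that of finding $d(\Lambda)$, the least dimension of a structure whose lattice of definable equivalence relations is $\Lambda$. Theorem \ref{thm:catalog} turns both into finite problems. Although the number of 2-types does not determine the dimension, our last theorem shows that it nearly does.

\begin{theorem}\label{thm:bounds}
Let $\Lambda$ be a finite distributive lattice with $|\Lambda|\ge2$, and let $\ell$ be the width of its poset of meet-irreducibles, so that $\ell\le\log_2|\Lambda|$. Let $\Gamma$ be a homogeneous finite-dimensional permutation structure with lattice $\Lambda$ and with $t$ 2-types. Then $t\ge|\Lambda|$, and
\begin{align*}
\log_2t&\le\dim\Gamma\le(6+\ceil{\log_2\ell})\log_2t,\\
\log_2|\Lambda|&\le d(\Lambda)\le(6+\ceil{\log_2\ell})\log_2|\Lambda|.
\end{align*}
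\end{theorem}

Thus $d(\Lambda)=O(\log|\Lambda|\log\log|\Lambda|)$. The earlier upper bound \cite[\S3.4]{Lattice} covers the meet-irreducibles by chains, and spends on each chain a number of orders logarithmic in its length. This can be as large as $\Omega(\log^2|\Lambda|)$, for instance when the meet-irreducibles form $2^\ell$ antichains of size $\ell$ placed one above another. We do not know whether the factor $\log_2\ell$ in Theorem \ref{thm:bounds} can be removed.

\section{Schemes and Subquotient Orders}

This section restates the known classification in terms of schemes. From now on, homogeneous structures are countably infinite, and ``definable'' means $\emptyset$-definable. Interdefinability is taken up to a bijection of the universes.

Given a scheme $\Sigma=(P,S)$, let $\mathcal K_\Sigma$ be the class of all finite sets equipped with the following.
\begin{enumerate}
\item Equivalence relations $E_p$ for $p\in P$, with $E_q\subseteq E_p$ whenever $p\le q$, whose intersection is equality. For an ideal $I$ we put $E_I=\bigcap_{p\in I}E_p$, so $E_\emptyset$ has a single class.
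\item For each letter $s$, a subquotient order $<_s$ from $E_{b(s)}$ to $E_{T(s)}$.
\end{enumerate}

\begin{theorem}[\cite{3dim,BS}]\label{thm:BS}
Each $\mathcal K_\Sigma$ is an amalgamation class; let $\Gamma_\Sigma$ be its Fra\"\i ss\'e limit. Every homogeneous finite-dimensional permutation structure is interdefinable with some $\Gamma_\Sigma$.
\end{theorem}

The first assertion is proved in \cite[Appendix A]{3dim}, and the second is the main theorem of \cite{BS}. In the terminology of \cite{3dim}, the classes $\mathcal K_\Sigma$ are the well-equipped lifts of the classes of finite $\Lambda$-ultrametric spaces, for $\Lambda$ finite and distributive. To translate, represent $\Lambda$ as the ideals of a poset $P$ under reverse inclusion. The meet-irreducibles are then the ideals $\dn p$, and being well-equipped amounts to $b$ being onto.

For $x\ne y$ in $\Gamma_\Sigma$, the \emph{agreement} $A(x,y)=\{p:xE_py\}$ is a proper ideal $A$, and $x,y$ are $<_s$-comparable iff $s\in S_A$. So the 2-types are the pairs $(A,\varepsilon)$ with $A$ a proper ideal and $\varepsilon\in\{\pm1\}^{S_A}$, where $\varepsilon(s)=1$ means $x<_sy$. All of them are realized.

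If $p$ is minimal in $P\setminus A$, then every letter with $b(s)=p$ is active at $A$. In particular $S_A\neq\emptyset$. We define the \emph{weight} of $\Sigma$ to be $\sum_{A\ne P}2^{|S_A|-1}$, which is half the number of 2-types.

\begin{lemma}\label{lem:insert}
Let $x\ne z$ be points of $\Gamma_\Sigma$, and let $I\subseteq A(x,z)$ be an ideal. Then there is a $y$ with $A(x,y)=A(y,z)=I$. For each $s\in S_I$ independently, we may require $y$ to be $<_s$-above both points, $<_s$-below both, or, if they are $<_s$-comparable, between them.
\end{lemma}
\begin{proof}
Adjoin to $\{x,z\}$ a point $y$ that is $E_p$-related to both for $p\in I$, and to neither for $p\notin I$. If $s\in S_I$, then $y$ forms a new $E_{b(s)}$-class in the $E_{T(s)}$-class of $x$ and $z$, and this class can be placed anywhere. If $s\notin S_I$, then $y$ is $<_s$-comparable to neither point. The result lies in $\mathcal K_\Sigma$, and so embeds in $\Gamma_\Sigma$ over $\{x,z\}$.
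\end{proof}

The next lemma is known (compare \cite{Lattice}), and we include the short proof.

\begin{lemma}\label{lem:equiv}
The definable equivalence relations on $\Gamma_\Sigma$ are the $E_I$, and these are distinct.
\end{lemma}
\begin{proof}
They are distinct because every proper ideal is an agreement. Suppose a definable equivalence relation $E$ contains the type $(A,\varepsilon)$. Given distinct $E_A$-related points $x,z$, Lemma \ref{lem:insert} provides a $y$ such that $(x,y)$ and $(z,y)$ both have this type. Hence $E_A\subseteq E$, and so $E$ is the union of the $E_A$ that it contains.

For any proper ideals $A,B$, some triangle in $\mathcal K_\Sigma$ has agreements $A$, $B$ and $A\cap B$. So the ideals $A$ with $E_A\subseteq E$ are closed under intersection, and $E=E_I$ for the least such ideal $I$.
\end{proof}

\section{The General Case}

In this section, we prove Theorem \ref{thm:catalog} and its two corollaries.

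\subsection{Definable Orders}

Let $w=s_1^{\delta_1}\cdots s_r^{\delta_r}$ be a word. If $(x,y)$ has type $(A,\varepsilon)$ and $w$ reads $s^\delta$ at $A$, we set $x<_wy$ iff $\delta\varepsilon(s)=1$. Within each $E_{I_{j-1}}$-class, this arranges the $E_{I_j}$-classes according to $<_{s_j}$ or its reverse. Thus $<_w$ is a definable linear order.

We show that there are no others. When $|P|=1$, this is the last proposition of \cite[\S2]{3dim}. The first step of the following proof is a form of Arrow's dictator theorem \cite{Arrow}.

\begin{lemma}\label{lem:dictator}
Let $I\subsetneq J$ be ideals, and let $\prec$ be a definable subquotient order from $E_J$ to $E_I$ on $\Gamma_\Sigma$. There are a unique $s\in S_I$ and a unique sign $\delta$ such that, for every pair $(x,z)$ whose type $(A,\varepsilon)$ satisfies $I\subseteq A$ and $b(s)\notin A$, we have
\[x\prec z\iff\varepsilon(s)=\delta.\]
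Moreover, $b(s)\in J$.
\end{lemma}
\begin{proof}
Let $U$ be the set of $\varepsilon$ such that the type $(I,\varepsilon)$ is contained in $\prec$. Exactly one of $\varepsilon,-\varepsilon$ lies in $U$, so $U$ is half of $\{\pm1\}^{S_I}$.

Suppose $\varepsilon,\eta\in U$, and let $\zeta$ agree at each letter with $\varepsilon$ or with $\eta$. Take $(x,z)$ of type $(I,\zeta)$. By Lemma \ref{lem:insert}, there is a $y$ with $(x,y)$ of type $(I,\varepsilon)$ and $(y,z)$ of type $(I,\eta)$: put $y$ between $x$ and $z$ at the letters where $\varepsilon$ and $\eta$ agree, and above or below both at the others. By transitivity, $\zeta\in U$. Thus $U$ is the product of its coordinate projections. In view of its size, $U=\{\varepsilon:\varepsilon(s)=\delta\}$ for a unique $s$ and $\delta$.

Now let $(x,z)$ be as in the statement, with $\varepsilon(s)=\delta$. Choose $y$ with agreement $I$ to both points, lying $<_s$-between them. Then $x\prec y\prec z$. If $\varepsilon(s)=-\delta$, exchange $x$ and $z$. Finally, if $b(s)\notin J$, then a pair with agreement $J$ would be $\prec$-comparable, which is impossible.
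\end{proof}

\begin{proposition}\label{prop:words}
The map $w\mapsto{<_w}$ is a bijection from the words over $\Sigma$ to the definable linear orders on $\Gamma_\Sigma$.
\end{proposition}
\begin{proof}
Let $<$ be a definable linear order, and put $I_0=\emptyset$. As long as $I_{j-1}\neq P$, apply Lemma \ref{lem:dictator} to the restriction of $<$ to the $E_{I_{j-1}}$-classes. This gives $s_j$ and $\delta_j$, and we put $I_j=I_{j-1}\cup\dn b(s_j)$. The process ends with a word $w$, and $<$ agrees with $<_w$ on each $E_{I_{j-1}}\setminus E_{I_j}$. By the uniqueness in the lemma, no other word defines $<$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose a bijection $\Gamma_\Sigma\to\Gamma_{\Sigma'}$ matches the definable relations of the two structures. Then it induces an isomorphism of schemes $s\mapsto s'$, and carries each $<_s$ to $<_{s'}$ or its reverse.
\end{proposition}
\begin{proof}
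By Lemma \ref{lem:equiv}, the $E_p$ are the meet-irreducible definable equivalence relations, so $P$ is determined. It remains to characterize the orders $<_s$ and their reverses. Call a definable subquotient order from $E_J$ to $E_I$, with $I\subsetneq J$, \emph{simple} if no $E_K$ with $I\subsetneq K\subsetneq J$ has convex classes.

Each $<_s$ is simple. Indeed, if $T(s)\subsetneq K\subsetneq\dn b(s)$, then between two points with agreement $K$ we can insert a point with agreement $T(s)$ to both. Conversely, let $\prec$ be simple, and take $s$ from Lemma \ref{lem:dictator}. The classes of $E_{I\cup\dn b(s)}$ are $\prec$-convex, so $J=I\cup\dn b(s)$. Hence $\prec$ is contained in $<_s$ or its reverse.

Lastly, the types with agreement $T(s)$ show that $<_s$ is contained in neither $<_u$ nor its reverse when $u\neq s$. So the $<_s$ and their reverses are exactly the simple orders that are maximal under inclusion.
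\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:catalog}]
Given words $w_1,\dots,w_n$ over $\Sigma$, assign to each 2-type of $\Gamma_\Sigma$ the vector in $\{\pm1\}^n$ recording which of the $<_{w_i}$ contain it. The types with agreement $A$ are mapped onto $Q_A$, and they are mapped injectively iff every letter of $S_A$ is read at $A$. So the words form a presentation iff the whole assignment is injective.

If it is injective, then the relations of $\Gamma_\Sigma$ and the orders $<_{w_i}$ define each other without quantifiers. The orders therefore form a homogeneous structure interdefinable with $\Gamma_\Sigma$.

Conversely, let $\Gamma$ be a homogeneous $n$-dimensional permutation structure. By Theorem \ref{thm:BS}, we may assume that it has the same universe and definable relations as some $\Gamma_\Sigma$. By Proposition \ref{prop:words}, its orders are given by words. By homogeneity, they distinguish all 2-types, so these words form a presentation.

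Reversing some of the $<_s$ in $\Gamma_\Sigma$ gives a homogeneous structure with the same age, and hence an isomorphic one. So equivalent presentations give isomorphic structures. The converse follows from Proposition \ref{prop:rigid} and the injectivity in Proposition \ref{prop:words}. Proposition \ref{prop:rigid} also gives the last assertion.
\end{proof}

Since words may be repeated, $\dim\Gamma_\Sigma\le n$ iff $\Sigma$ has an $n$-presentation.

\subsection{Packing Lemmas}

Let $V_n$ be the set of the $2^{n-1}$ antipodal pairs in $\{\pm1\}^n$. In a presentation, $Q_A$ is closed under negation, and its image $\overline Q_A\subseteq V_n$ has $2^{|S_A|-1}$ points. We call $\bigcup_A\overline Q_A$ the \emph{footprint} of the presentation. Its size is the weight of $\Sigma$, which is therefore at most $2^{n-1}$. We will often use the following immediate consequence of the definitions.
\begin{equation}\tag{M}\label{M}
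\text{If $w$ reads $s^\delta$ at $A$, and $A\subseteq B$ with $b(s)\notin B$, then $w$ reads $s^\delta$ at $B$.}
\end{equation}

The composition $\Sigma_1[\Sigma_2]$ of two schemes is obtained by placing $P_2$ above $P_1$, and adding $P_1$ to $T(s)$ for each letter $s$ of $\Sigma_2$. Its structure is $\Gamma_{\Sigma_1}[\Gamma_{\Sigma_2}]$, since the latter is homogeneous and has the right age.

Call a non-empty proper ideal $I$ a \emph{cut} if $I\subseteq T(s)$ whenever $b(s)\notin I$. The cuts form a chain, and they correspond to the ways of writing $\Sigma$ as $\Sigma_1[\Sigma_2]$. So every scheme is uniquely a repeated composition of \emph{indecomposable} schemes, that is, schemes without cuts.

\begin{lemma}\label{lem:comp}
A composition has an $n$-presentation iff its factors have $n$-presentations with pairwise disjoint footprints. Any point of $V_n$ is a footprint for $\G1$, and any two points form a footprint for $\G2$.
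\end{lemma}
\begin{proof}
A word over $\Sigma_1[\Sigma_2]$ is a word over $\Sigma_1$ followed by a word over $\Sigma_2$. The proper ideals are those of $P_1$, at which the first part is read, and the sets $P_1\cup A$ with $A$ a proper ideal of $P_2$, at which the second part is read. So the sets $Q_A$ are those of the two factors.

To obtain the footprint $\{\pm x\}$, take $w_i=s^{x_i}$. To obtain $\{\pm x,\pm y\}$, take $w_i=s^{x_i}$ when $x_i=y_i$, and $w_i=u^{x_i}$ otherwise.
\end{proof}

The next two lemmas give obstructions that the weight does not detect.

\begin{lemma}\label{lem:private}
Suppose that $|S_A|=n-1$ in an $n$-presentation, and let $s$ be the one letter that is read twice at $A$. Then $s$ is active at no other ideal.
\end{lemma}
\begin{proof}
Let $w_i$ and $w_j$ read $s$ at $A$, and let $\gamma$ be the product of their signs. Then $Q_A=\{x:x_ix_j=\gamma\}$. By (P2), at any other proper ideal, $w_i$ and $w_j$ read a common letter with signs of product $-\gamma$. That letter is not $s$, since a letter occurs at most once in a word.

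Suppose $s$ is active at $B\ne A$. By (P1), some $w_k$ reads $s$ at $B$, and $k\ne i,j$. By \eqref{M}, both $w_i$ and $w_k$ read $s$ at $A\cup B$. Hence $A\cup B=A$, and three words read $s$ at $A$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extra}
Let $p$ be minimal in $P\setminus A$, with $A\cup\{p\}\ne P$. In any presentation, some letter $s$ with $b(s)=p$ is read at $A$ by at least two words.
\end{lemma}
\begin{proof}
Otherwise, the coordinates of the words reading such letters are unconstrained in $Q_A$. By \eqref{M}, each other word reads the same signed letter at $A\cup\{p\}$ as at $A$. So $Q_{A\cup\{p\}}\subseteq Q_A$, contradicting (P2).
\end{proof}

Lemma \ref{lem:extra} is a local form of Braunfeld's lower bound on $d(\Lambda)$ in terms of width \cite{Thesis}.

\begin{proof}[Proof of Corollary \ref{cor:counter}]
Let $P=\{1<2<3\}$. Take two letters with $T(s)=\emptyset$, one with $b(s)=1$ and one with $b(s)=2$. Take $k-2$ further letters with $T(s)=\{1\}$ and $b(s)=3$. The number of 2-types is $4+2^{k-1}+2^{k-2}\le2^k$. There are $k-1$ letters active at $\{1\}$, and each of them is also active at another ideal. By Lemma \ref{lem:private}, there is no $k$-presentation. A presentation with more words is constructed in \S5.
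\end{proof}

\subsection{The Size of the Catalog}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Put $M=2^{n-1}$. By Lemma \ref{lem:comp}, every composition of copies of $\G1$ and $\G2$ with weight $M$ has an $n$-presentation. These compositions are counted by a Fibonacci number, so there are $2^{\Omega(M)}$ of them. For the composition of $M$ copies of $\G1$, each assignment of the points of $V_n$ to the factors gives a different isomorphism type. This yields $M!=2^{nM-O(M)}$ structures.

A scheme of weight at most $M$ has at most $2^M$ definable linear orders, and hence at most $2^{nM}$ $n$-presentations. So both upper bounds follow once we show that there are $2^{O(M)}$ schemes of weight at most $M$.

Such a scheme has at most $M+1$ ideals. There are $2^{O(M)}$ distributive lattices of at most this size \cite{EHR}, so we may fix $P$. For each letter $s$, choose a path from $T(s)$ to $\dn b(s)$ in the lattice of ideals, adding one element at a time. These paths determine the scheme. Put $m_A=|S_A|$. A letter is active at every ideal on its path except the last, so at most $m_A$ paths leave $A$. The total length of the paths is thus at most $\sum_A m_A\le M$. If we list the paths in order of their starting points, there are $2^{O(M)}$ choices for the starting points and lengths.

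Fix such a choice, and generate paths at random, choosing each upward step uniformly. If the paths of a scheme fit this choice, then at most $m_A$ steps are available at $A$, so they are produced with probability at least
\[\prod_A m_A^{-m_A}\ge\prod_A2^{-2^{m_A}}\ge4^{-M}.\]
Hence at most $4^M$ schemes fit each choice.
\end{proof}

\section{The 4-Dimensional Case}

We first find the indecomposable schemes that have a 4-presentation, and then decide which of them can be composed. All of them have weight at most 8.

\subsection{Notation and Case Division}

Writing signs additively, we identify $V_4$ with the 3-dimensional space $V=\mathbb F_2^4/\langle1111\rangle$. Let $e_1,\dots,e_4$ be the images of the standard basis vectors. The \emph{blocks} at $A$ are the sets of indices of words reading a common letter there. Then $\overline Q_A$ is an affine subspace of dimension $|S_A|-1$, whose direction is spanned by the sums $\sum_{i\in X}e_i$ over the blocks $X$.

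Permuting the words permutes the $e_i$, and changing all the signs in $w_i$ translates the footprint by $e_i$. The complement of a plane in $V$ is a plane. The points of even parity form a plane, and two points have opposite parity iff they differ by some $e_i$.

Let $\Sigma$ be indecomposable, of weight at most 8. We distinguish two cases.
\begin{list}{}{}
\item \textbf{Case 1:} $P$ is a chain.
\item \textbf{Case 2:} $P$ has two incomparable elements.
\end{list}

\subsection{The Linear Case}

Let $P=\{1<\dots<h\}$, and call the ideal $\{1,\dots,i-1\}$ \emph{level $i$}. Each letter is active on an interval of levels. We write $ij$ for a letter active from level $i$ to level $j$, and $i$ for a \emph{short} letter, active only at level $i$. A word amounts to a choice of a signed active letter at each level, where a chosen letter must be kept, with its sign, until it ends.

Let $m_i$ be the number of letters at level $i$. At each level $i<h$, some letter ends because $b$ is onto, and some letter continues because $\Sigma$ is indecomposable. So $m_i\ge2$ for $i<h$. Since $\sum_i2^{m_i-1}\le8$, the sequence $(m_1,\dots,m_{h-1})$ is one of the seven in Table \ref{tab:linear}. Choosing, level by level, which letters end and which continue gives the rows of the table. It then remains to choose the number $j$ of short letters at level $h$.

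\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|ccccc|}
\hline
$h$ & $m_1,\dots,m_{h-1}$ & Other letters & $j=0$ & $1$ & $2$ & $3$ & $4$\\ \hline
1 & none & none & & 1 & 2 & 4 & 8\\ \hline
2 & 2 & 1, 12 & 3 & 4 & 6 & &\\
 & 3 & 1, 1, 12 & 5 & 6 & 8 & &\\
 & & 1, 12, 12 & 6 & 8 & & &\\ \hline
3 & 2, 2 & 1, 12, 23 & 5 & 6 & $8^*$ & &\\
 & & 1, 2, 13 & 5 & 6 & 8 & &\\
 & 3, 2 & 1, 1, 12, 23 & 7 & 8 & & &\\
 & & 1, 1, 2, 13 & 7 & 8 & & &\\
 & & 1, 12, 13 & 7 & 8 & & &\\
 & 2, 3 & 1, 2, 12, 23 & 7 & 8 & & &\\
 & & 1, 2, 2, 13 & 7 & 8 & & &\\
 & & 1, 2, 13, 23 & 8 & & & &\\
 & & 1, 12, 23, 23 & $8^*$ & & & &\\ \hline
4 & 2, 2, 2 & 1, 12, 23, 34 & 7 & 8 & & &\\
 & & 1, 3, 12, 24 & 7 & 8 & & &\\
 & & 1, 2, 13, 34 & 7 & 8 & & &\\
 & & 1, 2, 3, 14 & 7 & 8 & & &\\ \hline
\end{tabular}
\caption{Case 1. Each entry on the right stands for the scheme with the letters of its row and $j$ short letters at level $h$, and records the weight of that scheme.}
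\label{tab:linear}
\end{table}

\begin{lemma}\label{lem:starred}
The two starred schemes have no 4-presentation.
\end{lemma}
\begin{proof}
The scheme $\{1,12,23,23\}$ is excluded by Lemma \ref{lem:private}, applied at level 2.

Consider $\{1,12,23,3,3\}$. By Lemma \ref{lem:private}, only one word $w_i$ reads the letter $23$ at level 3. By \eqref{M} and (P1), $w_i$ reads $23$ at level 2, and the other three words read $12$. So level 2 gives a line in direction $e_i$. Level 1 gives a disjoint line, and both lie in the plane complementary to that of level 3, so they are parallel. The blocks at level 1 are therefore $\{i\}$ and its complement. By \eqref{M}, $w_i$ does not read $12$ at level 1. So the other three words do, with the same signs as at level 2. But then the two lines coincide.
\end{proof}

\begin{lemma}\label{lem:linear}
Each of the 36 unstarred schemes has a 4-presentation.
\end{lemma}
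\begin{proof}
This is clear for $\G4$. In the other schemes, every level has at most three letters, and a level with three letters has a short one. Set aside one short letter at each such level. The remaining intervals cover each level at most twice, so we can color them with the colors $1,2$ so that letters sharing a level have different colors.

At each level, choose a \emph{spare} letter: the one set aside if there is one, and otherwise any letter ending there. Let $w_c$ read the letter of color $c$ if the level has one, and the spare letter otherwise. Since spare letters do not continue, this defines four words, and (P1) holds.

A level with one letter gives a point. A level with two letters gives a line in direction $e_c$, where $c$ is the color of the letter that is not spare. A level with three letters gives a plane parallel to $\langle e_1,e_2\rangle$. All but at most one of the words reading the spare letter read it only at this level, so their signs are free. We may therefore translate these subspaces arbitrarily and independently. It remains to pack them into the two planes parallel to $\langle e_1,e_2\rangle$.

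Suppose the weight is at most 7. Then we have at most one point, together with either a plane and at most one line, or at most three lines. Among three lines, two are parallel and can fill a plane. So the subspaces fit.

Suppose the weight is 8. Then there is no point, the number of lines is even, and it suffices to match the lines in parallel pairs. If $m_h=2$, either letter at level $h$ may be the spare one, so we can make the number of lines in direction $e_1$ even. If $m_h=3$, then either there are no lines, or the scheme is $\{1,2,13,3,3\}$. In the latter case, both lines have the direction given by the color of $13$.
\end{proof}

\subsection{The Non-Linear Case}

Fix a 4-presentation of $\Sigma$, let $p,q\in P$ be incomparable, and put $A=(\dn p\cup\dn q)\setminus\{p,q\}$. We write $Ap$ for $A\cup\{p\}$, and similarly $Aq$ and $Apq$.

By Lemma \ref{lem:extra}, two words read a common letter with $b(s)=p$ at $A$, and the other two read a common letter with $b(s)=q$. By (P1), these are the only letters active at $A$, and we also call them $p$ and $q$. We may assume that $w_1,w_2$ read $p$ and $w_3,w_4$ read $q$, all with positive sign. Partition $V$ into the four parallel lines
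\[L_{uv}=\{x:x_1+x_2=u,\ x_3+x_4=v\}.\]
Then $\overline Q_A=L_{00}$.

\begin{lemma}\label{lem:diamond}
We have $\overline Q_{Ap}\subseteq L_{10}$ and $\overline Q_{Aq}\subseteq L_{01}$. Every element of $P\setminus\{p,q\}$ is either below both of $p,q$ or above both.
\end{lemma}
\begin{proof}
Let $B\supsetneq A$ be an ideal with $q\notin B$. By \eqref{M}, $w_3$ and $w_4$ read $q$ at $B$, so $\overline Q_B\subseteq L_{10}$ by (P2). As $p$ and $q$ are the only minimal elements of $P\setminus A$, we have $B\supseteq Ap$. If $B\neq Ap$, then $P\setminus Ap$ has at least two minimal elements, so $\overline Q_{Ap}$ fills $L_{10}$ and meets $\overline Q_B$. Thus $B=Ap$, which means that every element outside $Apq$ is above $q$. The same argument applies with $p$ and $q$ exchanged.

We have shown that, for any incomparable pair, each other element is below one of the two or above both. Suppose some $r<q$ were incomparable with $p$. Then $q$ would violate this statement for the pair $p,r$. By symmetry, every element of $A$ is below both $p$ and $q$.
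\end{proof}

Call $\{p,q\}$ a \emph{diamond}. The ideals $A,Ap,Aq$ occupy at least four points of $V$, and these lie in no plane. Consequently, no other ideal has three or more active letters.

Besides $q$, at most one letter $r$ is active at $Ap$. Such a letter has $T(r)=Ap$, and we call it an \emph{exit at $p$}. If it exists, then $w_1$ and $w_2$ read it with opposite signs, and $\overline Q_{Ap}=L_{10}$. Exits at $q$ are defined symmetrically. If $Apq\ne P$ and there is no exit, then $Apq$ is a cut.

Two diamonds would use all 8 points, leaving no room for an exit, so the lower one would give a cut. Hence $\{p,q\}$ is the only diamond. The remaining proper ideals form a chain of $\alpha$ \emph{lower levels}, strictly contained in $A$, and a chain of $\beta$ \emph{upper levels}, containing $Apq$. As in Case 1, every lower level, and every upper level but the last, has a letter that ends and a letter that continues. So these levels have exactly two letters. Also, $\beta>0$ iff there is an exit.

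\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|l|}
\hline
Row & Weight & $P$ & Letters & $w_1,\ w_2,\ w_3,\ w_4$\\ \hline
1 & 4 & $pq$ & & $pq,\ p\bar q,\ qp,\ q\bar p$\\
2 & 6 & $pq<y$ & $r=(p;y)$ & $pr,\ p\bar r,\ qpr,\ q\bar p\bar r$\\
3 & 7 & $pq<y$ & $r=(p;y)$, $u=(pq;y)$ & $pr,\ p\bar r,\ qpu,\ q\bar p\bar u$\\
4 & 8 & $pq<y<z$ & $r=(p;y)$, $u=(pq;z)$ & $pr\bar u,\ p\bar r\bar u,\ qpu,\ q\bar p\bar u$\\
5 & 8 & $pq<y$ & $r=(p;y)$, $u=(q;y)$ & $pr,\ p\bar r,\ qu,\ q\bar u$\\
6 & 6 & $1<pq$ & $a=(\emptyset;1)$, $p=(\emptyset;p)$ & $pq,\ ap\bar q,\ \bar aqp,\ aq\bar p$\\
7 & 8 & $1<pq<y$ & $a=(\emptyset;1)$, $p=(\emptyset;p)$, $r=(p;y)$ & $pr,\ ap\bar r,\ \bar aqp\bar r,\ aq\bar pr$\\
8 & 8 & $1<2<pq$ & $a=(\emptyset;1)$, $c=(\emptyset;2)$, $p=(1;p)$ & $apq,\ \bar acp\bar q,\ \bar a\bar cqp,\ cq\bar p$\\ \hline
\end{tabular}
\caption{Case 2. In the third column, $pq$ is the antichain $\{p,q\}$. We write $s=(X;v)$ when $X$ generates $T(s)$ and $b(s)=v$. Every scheme has the letters $p$ and $q$, with $T(p)=T(q)=A$ unless stated otherwise.}
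\label{tab:nonlinear}
\end{table}

\begin{lemma}\label{lem:nonlinear}
The schemes in Case 2 with a 4-presentation are exactly those of Table \ref{tab:nonlinear}.
\end{lemma}
\begin{proof}
\textbf{Case 2.1:} $\alpha=0$. If there is no exit, we have row 1. If there are two exits, both are active at the first upper level. This brings the weight to 8, and we have row 5.

Suppose there is a single exit $r$, say at $p$. If $\beta=1$, the upper level has $r$ and at most one other letter, which gives rows 2 and 3. Suppose $\beta\ge2$. By \eqref{M} and (P2), every upper level at which $r$ is active has its subspace in $L_{11}$. The first upper level fills $L_{11}$, so $r$ ends there and the other letter continues. One point remains for the second upper level, and we have row 4.

\textbf{Case 2.2:} $\alpha\ge1$. The letter that continues from the last lower level is $p$ or $q$, say $p$. By \eqref{M}, only $w_1$ and $w_2$ can read $p$ at that level. If both did, the level would give the line $L_{00}$ or $L_{01}$, contradicting (P2). So it gives a line in direction $e_1$ or $e_2$. This line avoids $L_{00}$, so it joins $L_{01}$ to $L_{11}$. In particular, there is no exit at $q$.

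If there is an exit at $p$, a single point remains for the upper level, and we have row 7. Otherwise $\beta=0$, and the unused points are one in $L_{10}$ and one in $L_{11}$. If $\alpha=1$, we have row 6. If $\alpha\geq2$, then $\alpha=2$ and the first level occupies these two points. They differ by $e_3$ or $e_4$, so neither block at the first level is contained in $\{1,2\}$. By \eqref{M} and (P1), the letter $p$ is not active there, and we have row 8.

It remains to see that the listed words are presentations. Condition (P1) is immediate. For (P2), we list the sets $\overline Q_B$ in the following order: lower levels, $A$, $Ap$, $Aq$, upper levels. A point is written as $x_2x_3x_4$, using its representative with $x_1=0$.
\[
\begin{array}{c|l}
1&\{000,011\},\ \{100\},\ \{001\}\\
2&\{000,011\},\ \{100,111\},\ \{001\},\ \{101\}\\
3&\{000,011\},\ \{100,111\},\ \{001\},\ \{101,110\}\\
4&\{000,011\},\ \{100,111\},\ \{001\},\ \{101,110\},\ \{010\}\\
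5&\{000,011\},\ \{100,111\},\ \{001,010\},\ \{101,110\}\\
6&\{010,101\},\ \{000,011\},\ \{100\},\ \{001\}\\
7&\{010,101\},\ \{000,011\},\ \{100,111\},\ \{001\},\ \{110\}\\
8&\{110,111\},\ \{010,101\},\ \{000,011\},\ \{100\},\ \{001\}
\end{array}
\]
In each row, the sets are disjoint.
\end{proof}

\subsection{The 4-Dimensional Catalog}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Lemmas \ref{lem:starred}, \ref{lem:linear} and \ref{lem:nonlinear} give the 44 indecomposable schemes. Consider a composition of them with weight at most 8. By Lemma \ref{lem:comp}, we must decide whether the factors have disjoint footprints, and we may ignore the factors of weight 1 or 2. At most two factors remain, and we may assume there are exactly two.

Suppose one has weight 3, so that it is $\{1,12\}$. By the proof of Lemma \ref{lem:linear}, its footprint can be any line in a direction $e_i$ together with any further point. In other words, it can be any three points that are not all of the same parity. So it suffices that the other factor, of weight at most 5, have a footprint missing a point of each parity. The footprints from Lemma \ref{lem:linear} do, as each is a disjoint union of lines in directions $e_i$ and at most one point. The footprint of $\Q^2$ does too, as it has four points and is not a plane.

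Otherwise both factors have weight 4, so each is $\G3$, $\{1,12,2\}$ or $\Q^2$. Each of the first two can occupy either plane parallel to $\langle e_1,e_2\rangle$, so we may assume one factor is $\Q^2$. Let $F$ be its footprint from Table \ref{tab:nonlinear}. Then $V\setminus F=F+e_2+e_3$ is another footprint of $\Q^2$. It is also a footprint of $\{1,12,2\}$: name these letters $a,c,d$, and take the words $ad,\ \bar ac,\ \bar a\bar c,\ c$. However, every footprint of $\G3$ is a plane, and no footprint of $\Q^2$ is one. This excludes exactly $\G3[\Q^2]$ and $\Q^2[\G3]$.

By Theorem \ref{thm:catalog} and the uniqueness of the factorization, different sequences of factors give structures that are not interdefinable. Let $a_k$ count those of the 44 schemes that have weight $k$, and let $f_k$ count the sequences of them with total weight $k$. Then $f_0=1$ and $f_k=\sum_{i=1}^k a_if_{k-i}$, which gives the following values.
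\[
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\ \hline
a_k&1&1&1&3&3&7&10&18\\
f_k&1&2&4&10&22&52&119&277
\end{array}
\]
The total is $f_1+\dots+f_8-2=485$.
\end{proof}

The sequences of weight at most 4, other than $\Q^2$, number $1+2+4+10-1=16$. They are the structures in the catalog of \cite{3dim}.

\section{Bounds on the Dimension}

We now prove Theorem \ref{thm:bounds}. Fix a scheme $\Sigma$. We say that some words \emph{determine} a piece of information about the type $(A,\varepsilon)$ of a pair if it can be recovered from the way their orders compare that pair. A presentation is thus a family of words that determines the whole type.

If $I\subseteq J$ are ideals, an initial part of a word that has reached $I$ can be continued so as to reach $J$: repeatedly append a letter $s$ with $b(s)$ minimal among the missing elements of $J$. We also use Dilworth's theorem \cite{Dilworth} that a finite poset of width $v$ can be partitioned into $v$ chains.

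\begin{lemma}\label{lem:signs}
Let $m=\max_A|S_A|$. There are $m$ words that, together with $A$, determine $\varepsilon$.
\end{lemma}
\begin{proof}
Partially order the letters by putting $s$ before $u$ when $b(s)\in T(u)$. The letters of an antichain $U$ are all active at $\bigcup_{s\in U}T(s)$, so $S$ is a union of $m$ chains. For a chain $s_1,s_2,\dots$, we have $\dn b(s_j)\subseteq T(s_{j+1})$. So there is a word that reaches $T(s_1)$, then uses $s_1$, then reaches $T(s_2)$, then uses $s_2$, and so on. It reads $s_j$ wherever $s_j$ is active. These $m$ words therefore satisfy (P1).
\end{proof}

It remains to determine $A$. The next lemma is a version of the encoding of a chain by logarithmically many orders in \cite[\S3.4]{Lattice}.

\begin{lemma}\label{lem:mod}
Let $C\subseteq P$ be a chain, and let $k\ge1$. There are $k+1$ words that determine $|A\cap C|$ modulo $2^k$.
\end{lemma}
\begin{proof}
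Let $C=\{c_1<\dots<c_r\}$, and choose a word $w_0$ that reaches each of $\dn c_1,\dots,\dn c_r$. These ideals divide $w_0$ into segments numbered $0,\dots,r$, of which the last may be empty. At $A$, the word reads a letter from segment $|A\cap C|$. For $1\le i\le k$, obtain $w_i$ from $w_0$ by changing the signs in each segment whose number has a 1 as its $i$th lowest binary digit. Then $<_{w_i}$ and $<_{w_0}$ disagree on a pair iff that digit of $|A\cap C|$ is 1.
\end{proof}

The saving comes from encoding only the low digits along each chain, passing to a sparser subposet, and then choosing new chains. For $R\subseteq P$, let $Z(R,\lambda)=\sum_X\lambda^{|X|}$, where $X$ ranges over the antichains of $R$, including the empty one.

\begin{lemma}\label{lem:thin}
Let $R\subseteq P$ have width $v$, and let $k\geq1$ and $\lambda>0$. There is an $R'\subseteq R$ with $Z(R',2^k\lambda)\le Z(R,\lambda)$, and there are $v(k+1)$ words that, together with $A\cap R'$, determine $A\cap R$.
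\end{lemma}
\begin{proof}
Partition $R$ into $v$ chains. For each chain independently, choose a uniformly random residue modulo $2^k$, and keep the elements whose position in the chain has that residue. An antichain $X$ meets each chain at most once, so it is kept with probability $2^{-k|X|}$. Hence the set $R'$ of kept elements satisfies $\mathbb E\,Z(R',2^k\lambda)=Z(R,\lambda)$. Fix an outcome for which the value is at most this mean.

For each of the chains $C$, the set $A\cap C$ is an initial segment of $C$. Knowing $A\cap R'$ confines its size to at most $2^k$ consecutive integers, so the words from Lemma \ref{lem:mod} then determine it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
We may take $\Gamma=\Gamma_\Sigma$. By Lemma \ref{lem:equiv}, $P$ has width $\ell$ and has $|\Lambda|$ ideals. Ideals correspond to antichains, so $Z(P,1)=|\Lambda|\ge2^\ell$. Each proper ideal contributes at least two 2-types, so $t\ge2(|\Lambda|-1)\ge|\Lambda|$. Since $n$ orders distinguish at most $2^n$ 2-types, both lower bounds follow.

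Put $N=\log_2|\Lambda|$, $k_0=\ceil{N/\ell}$, and $k_i=2^{i-1}k_0$ for $i\ge1$. Thus $k_i=k_0+\dots+k_{i-1}$. Starting from $R_0=P$ and $\lambda=1$, obtain $R_{i+1}$ from $R_i$ by applying Lemma \ref{lem:thin} with $k=k_i$, and then multiply $\lambda$ by $2^{k_i}$. This gives $Z(R_i,2^{k_i})\le2^N$ for all $i\ge1$.

Let $v_i$ be the width of $R_i$. If $R_i\neq\emptyset$, then $Z(R_i,2^{k_i})>2^{k_iv_i}$. So for every $i\geq1$ we have
\[k_iv_i<N\qquad\text{and}\qquad v_i<\ell/2^{i-1}.\]
In particular, $R_{g+1}=\emptyset$ for $g=\ceil{\log_2\ell}$. The words from the steps $g,g-1,\dots,0$ therefore determine, in turn, $A\cap R_g,\ A\cap R_{g-1},\ \dots,\ A\cap R_0=A$. Their number is at most
\[\ell(k_0+1)+\sum_{i=1}^g\bigl(N+\ell/2^{i-1}\bigr)\le(g+1)N+4\ell.\]
Adding the words from Lemma \ref{lem:signs}, we obtain a presentation. So for every scheme,
\[\dim\Gamma_\Sigma\le m+4\ell+(1+\ceil{\log_2\ell})\log_2|\Lambda|.\]
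As $m\le\log_2t$ and $\ell\le N\le\log_2t$, this gives the bound on $\dim\Gamma$.

For $d(\Lambda)$, take one letter $s$ for each $p\in P$, with $b(s)=p$ and $T(s)=\dn p\setminus\{p\}$. The letters active at $A$ then correspond to the minimal elements of $P\setminus A$, so $m\le\ell\le N$.
\end{proof}

\begin{question}
Is there an absolute constant $c$ such that $d(\Lambda)\le c\log_2|\Lambda|$ for every finite distributive lattice $\Lambda$ with $|\Lambda|\geq 2$?
\end{question}

The answer would be positive if every non-empty finite poset had a chain meeting a fixed positive proportion of its antichains. Indeed, deleting a suitable set of alternate elements of that chain costs two words, and reduces the number of antichains by a constant factor. The adaptive analogue is known: Linial and Saks \cite{LS} showed that an unknown ideal can be identified by $O(\log|\Lambda|)$ successive membership queries.

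\begin{thebibliography}{99}

\bibitem{Arrow} K.~J. Arrow. \emph{Social Choice and Individual Values}. Wiley, 1951.

\bibitem{Lattice} S. Braunfeld. The lattice of definable equivalence relations in homogeneous $n$-dimensional permutation structures. \emph{Electron. J. Combin.} 23(4) (2016), \#P4.44.

\bibitem{3dim} S. Braunfeld. Homogeneous 3-dimensional permutation structures. \emph{Electron. J. Combin.} 25(2) (2018), \#P2.52.

\bibitem{RamExp} S. Braunfeld. Ramsey expansions of $\Lambda$-ultrametric spaces. arXiv:1710.01193.

\bibitem{Thesis} S. Braunfeld. \emph{Infinite Limits of Finite-Dimensional Permutation Structures, and their Automorphism Groups: Between Model Theory and Combinatorics}. PhD thesis, Rutgers University, 2018. arXiv:1805.04219.

\bibitem{BS} S. Braunfeld and P. Simon. The classification of homogeneous finite-dimensional permutation structures. \emph{Electron. J. Combin.} 27(1) (2020), \#P1.38.

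\bibitem{Cameron} P.~J. Cameron. Homogeneous permutations. \emph{Electron. J. Combin.} 9(2) (2002), \#R2.

\bibitem{Dilworth} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51 (1950), 161--166.

\bibitem{EHR} M. Ern\'e, J. Heitzig and J. Reinhold. On the number of distributive lattices. \emph{Electron. J. Combin.} 9(1) (2002), \#R24.

\bibitem{LS} N. Linial and M. Saks. Every poset has a central element. \emph{J. Combin. Theory Ser. A} 40 (1985), 195--210.

\bibitem{Simon} P. Simon. NIP $\omega$-categorical structures: the rank 1 case. arXiv:1807.07102.

\end{thebibliography}

\end{document}
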